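\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Optimal Rates for Bayesian Nonparametric Inference of Population Trajectories from Serially Sampled Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Past changes in population size shape the genealogy of a sample, and phylodynamic methods use the coalescent to reconstruct these changes. The genealogy, however, is not observed. We determine how accurately a population size trajectory can be recovered from the sequences themselves. Suppose that $n$ sequences are sampled throughout a time window and that each lineage accumulates on average $\mu\ge1$ mutations during the window. Under the infinite sites model, we prove that the minimax rate for a trajectory of smoothness $\beta\ge1/2$ is $m^{-\beta/(2\beta+1)}$, where
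\[
m=\mu\sqrt n\,\log(1+\sqrt n/\mu).
\]
A known genealogy gives the same rate with $n$ in place of $m$. Sequences therefore match the genealogy exactly when $\mu$ is at least of order $\sqrt n$, while for sequences of fixed length the effective sample size is only of order $\sqrt n\log n$. No sampling design and no finite substitution model does better. Next, we show that the sigmoidal Gaussian process posterior, with the genealogy integrated out, attains the optimal rate when the smoothness of the prior matches that of the truth. The proofs rest on two new inequalities for the coalescent. One bounds the information in sequence data by the number of distinct ancestral haplotypes. The other compares the haplotypes of a sample with a Poisson process.
\end{abstract}

\section{Introduction}
The coalescent \citep{kingman} links the effective size of a population to the genealogy of individuals sampled from it. Its extensions to variable population size \citep{gt} and serial sampling \citep{rf} underlie the reconstruction of epidemic histories from pathogen genomes. Here, we ask how much such data can reveal about the effective population size trajectory $N_e(t)$, and whether Bayesian nonparametric methods extract all of it.

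Flexible estimation of $N_e(t)$ began with piecewise constant trajectories \citep{drummond,minin,gill}. \citet{pm} viewed coalescent times as a point process and placed a transformed Gaussian process (GP) prior on $N_e(t)$, and GP priors continue to be developed \citep{monti,tang}. \citet{pm} take the genealogy as given and name inference from sequences as a necessary next step. The step changes the statistical problem. A genealogy supplies $n-1$ event times, much like a Poisson process, for which the theory of GP priors is well developed \citep{kvz}. A sequence alignment may contain far fewer mutations than sequences, and its likelihood is an integral over all trees.

Earlier theory addresses other kinds of data. \citet{kim} and \citet{jp} quantify how well two histories can be distinguished from exact coalescent times. \citet{ts} prove a logarithmic lower bound for estimators based on the site frequency spectrum. \citet{koskela} prove posterior consistency for the merger measure of a $\Lambda$-coalescent from time series. To our knowledge, neither a minimax rate nor a posterior consistency theorem has been published for $N_e(t)$ from serially sampled sequences at one locus. We prove both, with upper and lower bounds that match, including logarithmic factors, for all mutation rates $\mu\ge1$.

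The answer has a simple explanation. Over a period of length $h$, drift changes the frequency $p$ of a haplotype by about $\sqrt{ph}$, while the $nh$ sequences sampled in that period measure $p$ with error $\sqrt{p/(nh)}$. The two are equal at $h=n^{-1/2}$. Each haplotype with frequency above $n^{-1/2}$ thus gives about $\sqrt n$ measurements of drift, and there are about $\mu\log(1+\sqrt n/\mu)$ such haplotypes at any time. Estimating $N_e$ from frequency changes is the idea of the temporal method \citep{waples}. The same balance replaces $n$ by $\sqrt n$ when the volatility of a single diffusion is estimated from noisy observations \citep{gj,msh,reiss}.

Two obstacles separate this explanation from a proof. First, we must show that no other feature of the alignment carries more information. We do this with a hierarchy of relative entropies indexed by the number of lineages, a device that we adapt from work of \citet{lacker} on mean field diffusions. Second, we must combine evidence from many dependent haplotypes. We do this with an inequality of Brascamp--Lieb type, modeled on the permanent inequality of \citet{cll}; see also \citet{bclm}. Given these tools, the rates follow from the testing arguments of \citet{birge} and \citet{ggv} and the Gaussian process estimates of \citet{vz}.

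\section{Methods}
\subsection{Coalescent Background}
Time runs backwards from the present, and sequences $1,\dots,n$ are sampled at fixed times $s_1,\dots,s_n\in[0,1]$. A lineage starts at each sampling time, and each pair of existing lineages merges at rate
\[
c(t)=1/N_e(t).
\]
Every rate function below is measurable and lies between two positive constants. We estimate the trajectory on the sampling window $[0,1]$. A rate function given on $[0,1]$ is extended by $c(t)=c(1)$ for $t>1$, as in \citet{gill}. We write $\|\cdot\|_2$ for the norm of $L^2[0,1]$.

\subsection{Sequence Data and Sampling Design}
We consider two mutation models. In both, the mutation parameters are known and $P_c$ denotes the law of the data $\mathcal D$.

In the \textit{infinite sites model}, mutations fall on the genealogy as a Poisson process of rate $\mu$. The data list, for each mutation, the set of sequences that carry it. A \textit{haplotype} is a maximal set of identical sequences. The haplotypes form a partition $\mathcal P$ of $\{1,\dots,n\}$.

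In a \textit{finite substitution model}, sequences evolve along the genealogy by an irreducible Markov chain on a finite set, started from its stationary law at the root. Here $\mu$ is an upper bound on the total rate of leaving any state. This covers the usual nucleotide models on any number of sites.

We allow $\mu\ge1$ to depend on $n$ in any way, and define the \textit{effective sample size}
\begin{equation}\label{m}
m=\mu\sqrt n\,\log(1+\sqrt n/\mu),\qquad\text{so that}\qquad \sqrt n\log(1+\sqrt n)\le m\le n .
\end{equation}
Our lower bounds hold for arbitrary sampling times. Our upper bounds require that the times be spread over the window. With $h=n^{-1/2}$ and a fixed $\kappa>0$, we assume that
\begin{equation}\label{design}
\text{every interval }[t,t+h)\subset[0,1]\text{ contains at least }\kappa\sqrt n\text{ sampling times.}
\end{equation}
Equally spaced times satisfy \eqref{design}. So do independent draws from a density bounded away from zero, with probability tending to one. The letters $C$ and $\delta$ denote positive constants that may change from line to line and never depend on $n$, $\mu$ or the particular sampling times.

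\subsection{Gaussian Process Prior}
Following \citet{pm}, we fix $\lambda>0$ and use the prior
\begin{equation}\label{prior}
c(t)=\frac{\lambda}{1+\exp\{-f(t)\}},\qquad t\in[0,1],
\end{equation}
where $f$ is a centered GP with continuous paths. We assume that its reproducing kernel Hilbert space $\mathbb H$ consists of absolutely continuous functions and that $\|g'\|_2\le C\|g\|_{\mathbb H}$ for $g\in\mathbb H$. This holds for Brownian motion, integrated Brownian motion and the Ornstein--Uhlenbeck process. The posterior $\Pi(dc\mid\mathcal D)\propto P_c(\mathcal D)\,\Pi(dc)$ uses the exact likelihood of the sequences, in which the genealogy is integrated out.

\subsection{Information in Sequence Data}
Fix a rate function $c_0$. Let $A_t$ be the number of lineages at time $t$ in a coalescent with the given sampling times and the halved rate $c_0/2$. For $a\ge1$, let $1+S_t(a)$ be the expected number of distinct sequences among $a$ individuals sampled at time $t$ under $c_0$. Put $S_t(a)=0$ for $a\le0$.

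\begin{prop}\label{info}
Let $c_1=(1+g)c_0$ with $\|g\|_\infty\le1/4$. For all sampling times and both mutation models, the Kullback--Leibler divergence satisfies
\begin{equation}\label{kl}
\KL(P_{c_0}\|P_{c_1})\le4\int_0^\infty g(t)^2c_0(t)\,\E\big[A_t\,S_t(2A_t-2)\big]\,dt .
\end{equation}
Consequently $\KL(P_{c_0}\|P_{c_1})\le Cm\|g\|_\infty^2$, where $C$ depends only on $\inf c_0$ and $\sup c_0$.
\end{prop}

For an observed genealogy, the corresponding integrand involves the number of pairs of lineages. Inequality \eqref{kl} replaces one factor of the number of lineages by the number of distinct sequences among them. The proof is in Appendix~A.

\subsection{Haplotypes as a Point Process}
We regard $\mathcal P$ as a point process whose points are subsets of the sample. These points are dependent, but their generating functional obeys a Poisson bound.

\begin{prop}\label{bl}
In the infinite sites model, for all sampling times, all $c$, and every positive function $\Gamma$ on nonempty subsets of $\{1,\dots,n\}$,
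\begin{equation}\label{blineq}
\E\prod_{B\in\mathcal P}\Gamma(B)^{1/2}\le\exp\Big\{\tfrac12\,\E\sum_{B\in\mathcal P}\big(\Gamma(B)-1\big)\Big\}.
\end{equation}
\end{prop}

A Poisson process satisfies \eqref{blineq} with equality when both occurrences of $1/2$ are replaced by $1$. The right side involves only one haplotype at a time, so exponential bounds for the whole sample reduce to moments of a one-dimensional diffusion. The proof is in Appendix~B.

\subsection{Testing via Haplotype Drift}
Divide $[0,1]$ into \textit{windows} $I$ of equal length $\ell=1/\lfloor\sqrt m/7\rfloor$. For a function $b$, put
\[
\osc_I b=\sup_I b-\inf_I b,\qquad \omega(b)^2=\ell\sum_I(\osc_I b)^2 .
\]
In Appendix~C we compare haplotype counts in neighboring periods of length $h$ and obtain the following tests. They may use auxiliary randomization.

\begin{prop}\label{tests}
Assume the infinite sites model and \eqref{design}, and fix $0<c_-<\lambda$. There are constants $\delta,L_0>0$ and an observable event $\mathcal E$ such that the following hold for large $n$.
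\begin{enumerate}
\item[(a)] If $c_-\le c\le\lambda$, then $P_c(\mathcal E^c)\le\exp(-\delta n^{1/8})$.
\item[(b)] Let $\eta\ge m^{-1/2}$ and let $b_0,b_1:[0,1]\to[0,\lambda]$ satisfy $\omega(b_0),\omega(b_1)\le\eta$ and $\|b_0-b_1\|_2\ge L_0\eta$. There is a statistic $T(b_0,b_1)=-T(b_1,b_0)$ such that, whenever $c\le\lambda$ and $\|c-b_0\|_\infty\le\eta$,
\[
P_c\big(T(b_0,b_1)\ge0,\ \mathcal E\big)\le\exp\{-\delta m\|b_0-b_1\|_2^2\}.
\]
\end{enumerate}
\end{prop}

We say that $b_0$ \textit{defeats} $b_1$ if $T(b_0,b_1)<0$. Part (b) needs no common lower bound on $c$, which matters because the prior \eqref{prior} has none.

\section{Results}
\subsection{Minimax Rate}
Fix $\beta>0$ and $N_{\max}>1/\lambda$. Let $\mathcal N_\beta$ be the set of trajectories on $[0,1]$ with $N_e\ge1/\lambda$ and with H\"older norm $\|N_e\|_{C^\beta}$, which includes the supremum norm, at most $N_{\max}$. Put $\varepsilon_n^*=m^{-\beta/(2\beta+1)}$.

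\begin{theorem}\label{minimax}
\begin{enumerate}
\item[(a)] For every $\alpha<1$ there is $\delta>0$ such that, for large $n$, all sampling times and both mutation models,
\[
\inf_{\hat N}\sup_{N_e\in\mathcal N_\beta}P_{1/N_e}\big(\|\hat N-N_e\|_2\ge\delta\varepsilon_n^*\big)\ge\alpha ,
\]
where the infimum is over all estimators based on the sequences.
\item[(b)] If $\beta\ge1/2$, then in the infinite sites model under \eqref{design},
\[
\inf_{\hat N}\sup_{N_e\in\mathcal N_\beta}\E\|\hat N-N_e\|_2^2\ \asymp\ \Big\{\mu\sqrt n\,\log(1+\sqrt n/\mu)\Big\}^{-2\beta/(2\beta+1)},
\]
uniformly in $\mu\ge1$.
\end{enumerate}
\end{theorem}

If the genealogy is observed, the risk in (b) is of order $n^{-2\beta/(2\beta+1)}$. Indeed, one can simulate mutations at rate $\sqrt n$ on the genealogy, and the proof of (a) applies with the bound $Cn\|g\|_\infty^2$ on the divergence between laws of genealogies. Since $m\asymp n$ exactly when $\mu\gtrsim\sqrt n$, this is the threshold at which sequences become as informative as the tree. For fixed $\mu$, the rate is $(\sqrt n\log n)^{-\beta/(2\beta+1)}$, so the exponent of $n$ is halved.

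\subsection{Posterior Contraction}
Let the true rate $c_0$ be given by \eqref{prior} with a function $f_0$ in the support of the GP. Define the concentration function
\[
\phi(\varepsilon)=\inf\{\|g\|_{\mathbb H}^2:\ g\in\mathbb H,\ \|g-f_0\|_\infty<\varepsilon\}-\log\Pi(\|f\|_\infty<\varepsilon).
\]

\begin{theorem}\label{post}
Assume the infinite sites model and \eqref{design}. Let $\varepsilon_n\to0$ satisfy $m\varepsilon_n^2\to\infty$ and $\phi(\varepsilon_n)\le m\varepsilon_n^2$. Then, for every $M_n\to\infty$,
\[
\E_{c_0}\,\Pi\big(\|c-c_0\|_2>M_n\varepsilon_n\mid\mathcal D\big)\to0 .
\]
\end{theorem}

The condition on $\varepsilon_n$ is the one that governs GP posteriors in regression with $m$ independent observations \citep{vz}. In particular, the posterior is consistent for every $f_0$ in the support, even when $\mu$ is fixed. Both theorems are proved in Appendix~D.

\section{Sensitivity to the Order of the Gaussian Process}
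Let $f$ be $j$-fold integrated Brownian motion plus an independent polynomial $\sum_{i\le j}\chi_it^i/i!$ with independent standard normal coefficients. If $f_0\in C^\beta[0,1]$ with $\beta\le j+1/2$, then $\phi(\varepsilon)=O(\varepsilon^{-(2j-2\beta+2)/\beta})$ \citep[Theorem~4.1]{vz}. Theorem~\ref{post} then gives
\[
\varepsilon_n\asymp m^{-\beta/(2j+2)} .
\]
For $\beta=j+1/2$ this is the minimax rate $\varepsilon_n^*$. In particular, the Brownian motion prior with a random starting value contracts at the optimal rate $m^{-1/4}$ for truths of smoothness $1/2$. Multiplying $f$ by a fixed constant does not affect these rates.

\section{Discussion}
We have identified the effective sample size of serially sampled sequences for nonparametric inference of population dynamics, and shown that GP posteriors attain the resulting rate. The result bears on study design. Even sampling is rate optimal among all designs. Below the threshold $\mu\asymp\sqrt n$, and up to the logarithm, doubling the mutation rate of the sequenced nonrecombining region is worth as much as quadrupling the number of sequences.

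The result also bears on the practice of estimating one genealogy and then treating it as known. When $\mu=o(\sqrt n)$, an uncertainty band whose $L^2$ diameter shrinks at the rate for a known genealogy has worst-case coverage tending to zero over $\mathcal N_\beta$. Otherwise, any point of the band would be an estimator that contradicts Theorem~\ref{minimax}(a). This does not depend on how the genealogy is estimated.

Several questions remain. Our lower bound covers all finite substitution models, but our upper bounds assume infinite sites. We treat the mutation rate, the bound $\lambda$ and the GP hyperparameters as fixed, whereas they receive priors in practice. We also do not determine sharp constants or the coverage of credible bands computed from the full posterior.

\appendix
\numberwithin{equation}{section}

\section{The Entropy Hierarchy}
We prove Proposition~\ref{info}, starting with a finite substitution model with rate matrix $\Lambda$. We may assume that $g=0$ after some time $t^*>1$. The general case follows as $t^*\to\infty$, because the laws converge in total variation and $\KL$ is lower semicontinuous.

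\medskip\noindent\textbf{The hierarchy.}
For $i=0,1$, let $P^i_{t,a}$ be the joint law under $c_i$ of the sequences with sampling times greater than $t$ and of $a$ additional individuals sampled at time $t$. These laws are strictly positive and exchangeable in the additional individuals, and deleting one individual gives $P^i_{t,a-1}$. Put $H_a(t)=\KL(P^0_{t,a}\|P^1_{t,a})$. Between sampling times, conditioning on the first backward event gives, for almost every $t$,
\begin{equation}\label{kolm}
-\partial_tP^i_{t,a}=c_i(t)\sum_{j<j'\le a}\big(\mathsf C_{jj'}P^i_{t,a-1}-P^i_{t,a}\big)+P^i_{t,a}\Lambda_a .
\end{equation}
Here $\mathsf C_{jj'}$ inserts individual $j'$ as a copy of individual $j$, and $\Lambda_a$ is the generator that mutates the $a$ individuals independently. With $F=P^0_{t,a}/P^1_{t,a}$,
\[
-\partial_tH_a=\sum(-\partial_tP^0_{t,a})\log F-\sum F\,(-\partial_tP^1_{t,a}).
\]
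The mutation term in \eqref{kolm} contributes
\[
\sum_{x\ne x'}P^0_{t,a}(x)\Lambda_a(x,x')\Big[\log\frac{F(x')}{F(x)}-\frac{F(x')}{F(x)}+1\Big]\le0 .
\]

Now let $a\ge2$. Let $y$ consist of the older sequences and the first $a-1$ individuals. Let $\pi$ and $\pi^1$ be the conditional laws of individual $a$ given $y$, under $c_0$ and $c_1$, and put $z=\log(\pi/\pi^1)$. Let $\hat\pi$ be the empirical law of the first $a-1$ individuals. By exchangeability, all pairs in \eqref{kolm} contribute equally. Averaging over the pairs $(j,a)$ gives
\[
-\partial_tH_a\le c_0\binom a2\E_y\Theta,\qquad
\Theta=\sum_x\big[(\hat\pi-\pi)z-(1+g)\hat\pi\,(e^z-1)\big],
\]
where $y$ has law $P^0_{t,a-1}$ and $x$ ranges over sequences.

\medskip\noindent\textbf{A pointwise bound.}
Put $\varphi(z)=e^z-1-z$. Since $\sum\pi e^{-z}=1$, we have $D:=\KL(\pi\|\pi^1)=\sum\pi z=\sum\pi\varphi(-z)$. Therefore
\begin{align*}
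\Theta+\tfrac12D&=-\sum_x\big[(1+g)\hat\pi\varphi(z)+(\tfrac12+g)\pi\varphi(-z)+g(\hat\pi-\pi)z\big]\\
&\le\sum_x\big[|g|\,|\hat\pi-\pi|\,|z|-\tfrac14(\hat\pi+\pi)\varphi(-|z|)\big],
\end{align*}
because $|g|\le1/4$ and $\varphi(\pm z)\ge\varphi(-|z|)$. For $u\in[0,1]$,
\[
\sup_{r\ge0}\{ur-\varphi(-r)\}=u+(1-u)\log(1-u)\le u^2 .
\]
Taking $u=4|g||\hat\pi-\pi|/(\hat\pi+\pi)$ yields
\[
\Theta\le-\tfrac12D+4g^2\Delta(\hat\pi,\pi),\qquad \Delta(\hat\pi,\pi)=\sum_x\frac{(\hat\pi-\pi)^2}{\hat\pi+\pi}.
\]
By the chain rule for relative entropy, $\E_yD=H_a-H_{a-1}$.

To bound $\E\Delta$, put $j=a-1$ and let $\hat\pi'$ be the empirical law of $j$ further individuals sampled at time $t$. Then $\E[\hat\pi'\mid y]=\pi$, so $\E\Delta(\hat\pi,\pi)\le\E\Delta(\hat\pi,\hat\pi')$ by convexity. Suppose that sequence $x$ occurs $n_x>0$ times among the pooled $2j$ individuals. Given the pooled counts, $j\hat\pi(x)$ is hypergeometric with mean $n_x/2$ and variance $n_x(2j-n_x)/\{4(2j-1)\}$. So $x$ contributes $(2j-n_x)/\{j(2j-1)\}$ to the conditional mean of $\Delta(\hat\pi,\hat\pi')$. Summing over $x$ gives $\E\Delta(\hat\pi,\pi)\le2S_t(2j)/(2j-1)$. Since $(a-1)/(2a-3)\le1$, we obtain
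\begin{equation}\label{hier}
-\partial_tH_a\le-\frac{c_0}2\binom a2(H_a-H_{a-1})+4g^2c_0\,a\,S_t(2a-2).
\end{equation}
For $a\le1$ we have $-\partial_tH_a\le0$, so \eqref{hier} holds with right side zero.

\medskip\noindent\textbf{Solving the hierarchy.}
If $r$ sequences are sampled at time $s$, then $H_a(s-)=H_{a+r}(s)$. Hence $\E H_{A_t}(t)$ has no jumps at sampling times. Between them, $A_t$ moves from $a$ to $a-1$ at rate $\frac{c_0}2\binom a2$, and \eqref{hier} gives
\[
\frac d{dt}\E H_{A_t}(t)\ge-4g^2c_0\,\E[A_tS_t(2A_t-2)].
\]
Since $H_{A_0}(0)=\KL(P_{c_0}\|P_{c_1})$ and $H_a(t^*)=0$, this proves \eqref{kl}.

\medskip\noindent\textbf{Infinite sites.}
Consider the finite model whose states are strings of length $L$ over an alphabet of size $L^3$. At rate $\mu$, a string drops its oldest letter and appends a uniformly random one. This chain is irreducible with uniform stationary law. As $L\to\infty$, with probability tending to one, the tree has fewer than $L/2$ mutations, and their letters and the letters of the root are all distinct. On this event the infinite sites data can be read from the strings: take each letter that occurs in the newer half of some string but is absent from another string, and record its carriers. Also, there are never more distinct strings than infinite sites haplotypes. So \eqref{kl} passes to the infinite sites model by data processing and lower semicontinuity.

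\medskip\noindent\textbf{The bound in terms of $m$.}
In either model, all changes can be placed at the points of a Poisson process of rate $\mu$ on the tree. Trace $a$ individuals backwards, and remove a lineage when it meets such a point. The number of distinct sequences is at most one plus the number of removals that occur while at least two lineages remain. With $i+1$ lineages, the next event is a removal with probability at most $\theta/(\theta+i)$, where $\theta=2\mu/\inf c_0$. Hence
\[
S_t(a)\le\sigma(a):=\theta\log(1+a/\theta).
\]
By concavity, $\sigma(x)\le\sigma(\sqrt n)(1+x/\sqrt n)$. For $a\ge2$ we also have $a\le\sqrt n+4\binom a2/\sqrt n$, so
\[
a\,\sigma(2a-2)\le\sigma(\sqrt n)\Big\{\sqrt n+\frac8{\sqrt n}\binom a2\Big\}.
\]
There are $n-1$ coalescences, so $\int_0^\infty c_0\,\E\binom{A_t}2dt=2(n-1)$. After time $1$ each value of $A_t$ is left at most once, so
\[
\int_0^\infty c_0\,P(A_t\ge2)\,dt\le\sup c_0+\sum_{a\ge2}2\binom a2^{-1}=\sup c_0+4 .
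\]
The right side of \eqref{kl} is thus at most $C\|g\|_\infty^2\sqrt n\,\sigma(\sqrt n)\le Cm\|g\|_\infty^2$. \qed

\section{The Haplotype Inequality}
We prove Proposition~\ref{bl}. The first step is the following inequality, for a finite probability vector $(p_j)$ and positive numbers $a_j,b_j$:
\begin{equation}\label{one}
\sum_jp_jb_j\prod_{i\ne j}a_i\le\prod_j\big\{p_jb_j^2+(1-p_j)a_j^2\big\}^{1/2}.
\end{equation}
By homogeneity we may take all $a_j=1$, and we may omit indices with $p_j=0$. With one index there is equality. Otherwise, merge indices $1$ and $2$ into one with $p=p_1+p_2$ and $b=(p_1b_1+p_2b_2)/p$. This preserves the left side. With $x_j=p_j(b_j^2-1)$,
\[
1+p(b^2-1)=1+x_1+x_2-\frac{p_1p_2}p(b_1-b_2)^2\le(1+x_1)(1+x_2),
\]
because $p\le1$ and $x_1x_2=p_1p_2\{(b_1b_2-1)^2-(b_1-b_2)^2\}$. So merging does not increase the right side, and \eqref{one} follows by induction.

Next, consider a Wright--Fisher population of $K$ individuals, with generations spaced so that $c$ integrates to $1/K$ between consecutive ones. Start it at a time $t^*>1$ with distinct labels. In a generation of duration $\Delta t$, each individual receives a new label reserved for it with probability $1-e^{-\mu\Delta t}$, and otherwise copies the label of a uniformly chosen parent. Each sampled sequence copies the label of a uniformly chosen member of the nearest generation. List all these draws in chronological order. There are finitely many draws and labels. Given all earlier draws, the probability that a draw yields label $j$ depends only on which earlier draws yielded $j$.

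Let $B_j$ be the set of sampled sequences with label $j$, and put $\Gamma(\emptyset)=1$. Then
\[
\Phi_j(r)=\E[\Gamma(B_j)\mid\text{first }r\text{ draws}]
\]
depends only on which of these $r$ draws yielded $j$. Given the first $r-1$ draws, let $p_j$ be the probability that draw $r$ yields $j$. Let $b_j^2$ be the value of $\Phi_j(r)$ if it does, and $a_j^2$ the value if it does not. Then $\Phi_j(r-1)=p_jb_j^2+(1-p_j)a_j^2$, and \eqref{one} says that $\prod_j\Phi_j(r)^{1/2}$ is a supermartingale. Consequently
\[
\E\prod_j\Gamma(B_j)^{1/2}\le\prod_j\{\E\,\Gamma(B_j)\}^{1/2}\le\exp\Big\{\tfrac12\E\sum_j(\Gamma(B_j)-1)\Big\}.
\]
Let $K\to\infty$ and then $t^*\to\infty$, with $n$ fixed. By convergence of Wright--Fisher genealogies to the coalescent, the partition by labels converges in law to $\mathcal P$. There are finitely many partitions, so both sides converge, which proves \eqref{blineq}. \qed

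\section{Construction of the Tests}
We prove Proposition~\ref{tests}. If $\mu>\sqrt n$, keep each mutation independently with probability $\sqrt n/\mu$. This gives infinite sites data with rate $\sqrt n$, and changes the expression \eqref{m} by a factor between $\log2$ and $1$. We leave the windows unchanged. We may therefore assume
\[
1\le\mu\le\sqrt n,\qquad\text{so that}\qquad h\le\mu h\le1 .
\]
Put $k=\lfloor\kappa\sqrt n\rfloor$, so that $kh\asymp1$.

\medskip\noindent\textbf{Statistics.}
In each window, place $\lfloor\ell/(7h)\rfloor\ge\ell/(14h)$ disjoint \textit{units} of the form $[\tau-6h,\tau+h)$. Within a unit we use the forward time $u=\tau-t$ and write $u_i=\tau-s_i$. Divide the unit into the cells $(j-1)h<u\le jh$, for $j=0,\dots,6$. From cells $0,1,2,3,5,6$, choose groups $G_0,G_1,\dots,G_5$ of $k$ sequences each, in this order and without looking at the data. Define
\[
\rho(u)=k^{-1}\big(\#\{i\in G_3:u_i\le u\}-\#\{i\in G_4:u_i\le u\}\big).
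\]
Then $0\le\rho\le1$, $\rho$ vanishes outside $[2h,5h]$, and $\rho=1$ on $[3h,4h]$. For a haplotype $B$, put
\begin{gather*}
\xi_j=\sum_{i\in B\cap G_j}e^{\mu u_i}\quad(1\le j\le5),\qquad w=\frac1{1+\xi_1},\qquad W=1\{1\le|B\cap G_1|\le k/2\},\\
U=(\xi_5-\xi_2)(\xi_4-\xi_3),\qquad V=k\,\xi_2\int\rho(u)\,(e^{\mu u}-\xi_3/k)\,du .
\end{gather*}
The statistic $U$ measures the drift of the haplotype, and $V$ estimates the drift expected at rate one.

\begin{lemma}\label{single}
Assume $c\le\lambda$ and fix a unit. Condition on the haplotype partition of the sequences with $s_i\ge\tau$, and let $B$ be the haplotype of one of these sequences. There are $v\ge0$ and $\bar c$, lying between the infimum and supremum of $c$ on the unit, such that the conditional expectations satisfy
\[
\E[wU]=\bar c\,v,\qquad|\E[wV]-v|\le Chv,\qquad\E[w^2(U^2+V^2)+W]\le Cv .
\]
The constant $C$ depends only on $\lambda$ and $\kappa$.
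\end{lemma}

\begin{proof}
Add infinitely many individuals at time $\tau$. By de Finetti's theorem, they carry the haplotype independently given its limiting frequency $p$. The three relations survive averaging over $p$, so we condition on $p$, and we may assume $p>0$. The lineages of more recent sequences that reach time $\tau$ can be taken among the added individuals. By the duality between the coalescent and the Wright--Fisher diffusion \citep{dk}, the indicators $1\{i\in B\}$ of the more recent sequences are independent Bernoulli variables with means $X_{u_i}$, given a diffusion
\[
dX_u=-\mu X_u\,du+\sqrt{c(\tau-u)X_u(1-X_u)}\,d\mathsf B_u,\qquad X_0=p .
\]
Thus $Z_u=e^{\mu u}X_u$ is a martingale, bounded on $[0,6h]$, with $d\langle Z\rangle_u=c\,Q_u\,du$, where $Q_u=Z_u(e^{\mu u}-Z_u)$. We abbreviate $c(\tau-u)$ to $c$. Put
\[
q=kp,\qquad r=q(1-p+\mu h)\le2q,\qquad v=k^2\int\rho(u)\,\E[wQ_u]\,du .
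\]

\textit{Means.} The weight $w$ is determined by time $h$. If $h<u_i<u_{i'}$, then the product of the terms of $i$ and $i'$ in the sums $\xi_j$, multiplied by $w$, has mean $\E[wZ_{u_i}^2]$. Hence
\[
\E[wU]=k\sum_{i\in G_4}\E[wZ_{u_i}^2]-k\sum_{i\in G_3}\E[wZ_{u_i}^2]=k^2\int\rho(u)\,c\,\E[wQ_u]\,du=\bar c\,v .
\]
In the same way,
\[
\E[wV]-v=k^2\int\rho(u)\,\frac1k\sum_{i\in G_2}\int_{u_i}^uc\,\E[wQ_{u'}]\,du'\,du .
\]
For $u\ge h$ we have $\frac d{du}\E[wQ_u]=\mu e^{\mu u}\E[wZ_h]-c\,\E[wQ_u]\ge-\lambda\E[wQ_u]$. So $\E[wQ_{u'}]\le C\E[wQ_u]$ in the inner integral, and $0\le\E[wV]-v\le Chv$.

\textit{A lower bound on $v$.} We have $\E Q_0=p(1-p)$ and $\frac d{du}\E Q_u=\mu e^{\mu u}p-c\,\E Q_u$. Therefore $k\E Q_u\asymp r$ for $h\le u\le6h$. For these $u$ we claim that
\[
k\E[(1+\xi_1)Q_u]\le C(1+q)r .
\]
If $p\ge1/2$, this follows from $\xi_1\le Ck\le Cq$. If $p<1/2$, then $q\le2r$, and $Q_u\le CZ_u$ gives $k\E[\xi_1Q_u]\le Ck^2\E Z_h^2\le C(q^2+q)$. This proves the claim. By Cauchy--Schwarz, $\E[wQ_u]\ge(\E Q_u)^2/\E[(1+\xi_1)Q_u]$. Integrating over $[3h,4h]$ gives
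\begin{equation}\label{vlow}
v\ge\delta r/(1+q).
\end{equation}
It remains to bound $\E W$ and $\E[w^2(U^2+V^2)]$ by $Cr/(1+q)$. For the first, Markov's inequality applied to $|B\cap G_1|$ and to $k-|B\cap G_1|$ gives
\[
\E W\le\min\{q,\ 2(1-p+\mu h)\}\le Cr/(1+q).
\]

\textit{Second moments when $q\le1$.} Any $l\le4$ given sequences of $G_1\cup\dots\cup G_5$ have exactly $i$ ancestors at time $\tau$ with probability at most $Ch^{l-i}$. Since $p\le Ch$, they all belong to $B$ with probability at most $C\sum_{i=1}^l h^{l-i}p^i\le Ch^{l-1}p$. Hence $\E\xi_j^2+\E\xi_j^4\le Cq$. Now $w\le1$, $U^2\le C\sum_j\xi_j^4$ and $|V|\le C\xi_2$. So $\E[w^2(U^2+V^2)]\le Cq\le Cr/(1+q)$.

\textit{Second moments when $q>1$.} Here $r\ge\delta$: either $p\le1/2$ and $r\ge1/2$, or $r\ge k\mu h/2$. In this paragraph $\|\cdot\|_j$ denotes the $L^j$ norm of a random variable. Let $Z^*=k\sup_{u\le6h}|Z_u-p|$. Then $kQ_u\le C(r+Z^*)$, and the Burkholder--Davis--Gundy inequality gives $\|Z^*\|_8^2\le C(r+\|Z^*\|_8)$. Therefore $\|Z^*\|_8\le C\sqrt r$. Given the diffusion, $\xi_j$ is a sum of independent bounded variables, with mean within $Z^*$ of $q$ and variance at most $C(r+Z^*)$. Rosenthal's inequality now gives
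\[
\|\xi_j-q\|_8\le C\sqrt r .
\]
It follows that $\|U\|_4\le Cr$ and $\|V\|_4\le Cq(1-p+\mu h+\sqrt r/k)\le Cr$. Also,
\[
w\le2/q+1\{|\xi_1-q|>q/2\},\qquad P(|\xi_1-q|>q/2)\le Cr^4/q^8\le Cq^{-4},
\]
so $\|w\|_4\le C/q$. Thus $\E[w^2(U^2+V^2)]\le Cr^2/q^2\le Cr/(1+q)$. Together with \eqref{vlow}, this completes the proof.
\end{proof}

For a window $I$, let $W_I$ be the sum of $W$ over the units in $I$ and over the haplotypes that meet the group $G_0$ of the unit. With a constant $\delta_0>0$ chosen below, define
\[
\mathcal E=\{W_I\ge\delta_0m\ell\text{ for every window }I\}.
\]

\medskip\noindent\textbf{Proof of part (a).}
Put $R=(\sqrt n/\mu)^{1/4}\in[1,n^{1/8}]$. The \textit{origin} of a haplotype is the time of the most recent mutation ancestral to it, with the root lineage extended indefinitely. Fix a unit and a scale $x=4h\cdot2^j\le4Rh$, $j\ge0$. Note that $x\le4$, $\mu x\le4$ and $kx\ge\delta$. Let $\mathcal P_x$ be the set of haplotypes with origin in $[\tau+x,\tau+2x)$, and let $\zeta(B)=|B\cap G_0|\,|B\cap G_1|$.

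Take one sequence from $G_0$ and one from $G_1$. They coalesce before $\tau+x$ with probability at least $\delta x$. Given this, their lineages carry no mutation before $\tau+x$ with probability at least $e^{-3\mu x}$, and their common lineage mutates during $[\tau+x,\tau+2x)$ with probability at least $\delta\mu x$. Conversely, $l\le4$ given sequences belong to one member of $\mathcal P_x$ only if they all coalesce before $\tau+2x$ and the lineage of the first mutates during $[\tau+x,\tau+2x)$. This has probability at most $Cx^{l-1}\mu x$. Therefore
\[
\E\sum_{B\in\mathcal P_x}\zeta(B)\ge\delta\mu(kx)^2,\qquad
\E\sum_{B\in\mathcal P_x}\zeta(B)^2\le C\mu\sum_{l=2}^4(kx)^l\le C\mu(kx)^4 .
\]
By Cauchy--Schwarz, the expected number of $B\in\mathcal P_x$ with $\zeta(B)>0$ is at least $\delta\mu$. There are $\lfloor\log_2R\rfloor+1\ge\delta\log(1+\sqrt n/\mu)$ scales, and their origin intervals are disjoint.

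Fix a window $I$, and let $F(B)$ be the number of its units for which $B$ meets both $G_0$ and $G_1$. The origin of a given haplotype lies in $[\tau+4h,\tau+8Rh)$ for at most $3R$ units. Summing over scales and units, we can thus choose $\delta_0$ so that
\[
\E\sum_{B\in\mathcal P}\min\{F(B),3R\}\ge8\delta_0m\ell .
\]
Apply Proposition~\ref{bl} with $\Gamma=e^{-F/(3R)}$, for which $1-\Gamma\ge\min\{F,3R\}/(6R)$. This gives $\E\exp\{-\sum_BF(B)/(6R)\}\le\exp\{-2\delta_0m\ell/(3R)\}$, and hence
\[
P_c\Big(\sum_BF(B)\le2\delta_0m\ell\Big)\le\exp\{-\delta_0m\ell/(3R)\}\le\exp(-\delta n^{1/8}),
\]
since $m\ell\ge\sqrt m\ge n^{1/4}$. In each unit, at most one haplotype has $|B\cap G_1|>k/2$. So $W_I\ge\sum_BF(B)-\sqrt n\,\ell$, and $\sqrt n=o(m)$ by \eqref{m}. A union bound over the windows proves (a). \qed

\medskip\noindent\textbf{Proof of part (b).}
Let $d_I$ and $\bar b_I$ be the values of $b_1-b_0$ and $(b_0+b_1)/2$ at the midpoint of $I$. Call $I$ \textit{active} if
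\[
|d_I|\ge4(\osc_Ib_0+\osc_Ib_1)+C_1\eta,
\]
where $C_1\ge4$ is a large constant. For a unit in $I$, put $Y=w(U-\bar b_IV)$. We truncate its influence in the manner of \citet{catoni}. With $\psi(x)=\max\{-1,\min\{x,1\}\}$ and a small constant $\gamma\le1/\lambda$, let
\[
T(b_0,b_1)=\sum_{I\text{ active}}\ \sum_{\text{units in }I}\ \sum_{B:\,B\cap G_0\ne\emptyset}\psi(\gamma d_IY).
\]
Exchanging $b_0$ and $b_1$ changes the sign of $T$.

Suppose that $c\le\lambda$ and $\|c-b_0\|_\infty\le\eta$. On an active window, $d_I(c-\bar b_I)\le-d_I^2/4$ and $|d_I|\ge C_1h$. If $C_1$ is large, Lemma~\ref{single} therefore gives
\[
\E[d_IY]\le-d_I^2v/8,\qquad\E[Y^2+6W]\le Cv,
\]
with the conditioning of that lemma. For a unit $\nu$ in an active window, define
\[
\Gamma_\nu(B)=\exp\{\psi(\gamma d_IY)+\gamma^2d_I^2W\}
\]
if $B$ meets $G_0$, and $\Gamma_\nu(B)=1$ otherwise. We have $e^{\psi(x)+y}\le1+x+x^2+6y$ for all real $x$ and $0\le y\le1$. So if $B$ meets $G_0$, the conditional mean of $\Gamma_\nu(B)$ is at most
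\[
1-\gamma d_I^2v/8+C\gamma^2d_I^2v\le1,
\]
provided that $\gamma$ is small. Let $\Gamma=\prod_\nu\Gamma_\nu$, and telescope from the oldest unit:
\[
\sum_{B\in\mathcal P}(\Gamma(B)-1)=\sum_\nu\sum_{B\in\mathcal P}(\Gamma_\nu(B)-1)\prod_{\nu'\text{ older than }\nu}\Gamma_{\nu'}(B).
\]
For each $\nu$, the haplotypes that meet its group $G_0$, and their products over older units, are determined by the partition of the sequences with $s_i\ge\tau$. The right side thus has nonpositive expectation. Proposition~\ref{bl} gives
\[
\E\exp\Big\{\frac T2+\frac{\gamma^2}2\sum_{I\text{ active}}d_I^2W_I\Big\}\le1,
\]
and hence
\[
P_c(T\ge0,\ \mathcal E)\le\exp\Big\{-\frac{\gamma^2\delta_0}2\,m\ell\sum_{I\text{ active}}d_I^2\Big\}.
\]
Finally, the triangle inequality and the definition of an active window give
\[
\|b_0-b_1\|_2\le\Big(\ell\sum_Id_I^2\Big)^{1/2}+2\eta\le\Big(\ell\sum_{I\text{ active}}d_I^2\Big)^{1/2}+(10+C_1)\eta .
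\]
With $L_0=2(10+C_1)$ we obtain $\ell\sum_{I\text{ active}}d_I^2\ge\|b_0-b_1\|_2^2/4$, which proves (b). \qed

\section{Proofs of the Rates}
\begin{proof}[Proof of Theorem~\ref{minimax}]
(a) Fix a constant $N_*\in(1/\lambda,N_{\max})$ and a nonzero smooth function $\varphi$ supported in $(0,1)$. Let $J=\lceil m^{1/(2\beta+1)}\rceil$, and for $x\in\{0,1\}^J$ put
\[
N^x(t)=N_*+\delta_1J^{-\beta}\sum_{j=1}^Jx_j\varphi(Jt-j+1).
\]
For small $\delta_1$ these trajectories belong to $\mathcal N_\beta$. By the Varshamov--Gilbert bound, there are at least $2^{J/8}$ vectors $x$ with pairwise Hamming distances at least $J/8$. The corresponding trajectories are separated in $L^2$ by a constant multiple of $\delta_1\varepsilon_n^*$. By Proposition~\ref{info}, the divergence between any two of their laws is at most $C\delta_1^2mJ^{-2\beta}\le C\delta_1^2J$. By Fano's inequality \citep[Chapter~2]{tsy}, every rule for identifying $x$ has maximal error probability at least
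\[
1-\frac{C\delta_1^2J+\log2}{(J/8)\log2}.
\]
This exceeds $\alpha$ for small $\delta_1$ and large $n$, which proves (a).

(b) The lower bound follows from (a). For the upper bound, write $\varepsilon=\varepsilon_n^*\ge m^{-1/2}$. The set $\mathcal N_\beta$ has an $\varepsilon$-net in supremum norm, contained in $\mathcal N_\beta$, whose logarithmic cardinality is at most $C\varepsilon^{-1/\beta}=Cm\varepsilon^2$ \citep[Theorem~2.7.1]{vw}. Let $\mathcal M$ be the set of reciprocals of its elements. On $\mathcal N_\beta$, taking reciprocals changes distances and oscillations by bounded factors. For $b\in\mathcal M$ we have $\omega(b)\le C\ell^{\min(\beta,1)}\le C\varepsilon$, where the last step uses $\beta\ge1/2$. So Proposition~\ref{tests} applies, with $\eta=C\varepsilon$ and $c_-=1/N_{\max}$, to all pairs in $\mathcal M$ at $L^2$ distance at least $L\eta$, for a constant $L\ge L_0$.

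Let $\hat c$ be an element of $\mathcal M$ that is defeated by no element at distance at least $L\eta$, or an arbitrary element if there is no such element. Let $b^*\in\mathcal M$ be within $\eta$ of the true rate in supremum norm. Except with probability
\[
\exp(-\delta n^{1/8})+|\mathcal M|\exp(-\delta L^2m\eta^2),
\]
$b^*$ defeats every element at distance at least $L\eta$. In that case $b^*$ is a candidate for $\hat c$ and none of these elements is, so $\|\hat c-b^*\|_2<L\eta$. For large $L$ the exceptional probability is $o(\varepsilon^2)$, uniformly over $\mathcal N_\beta$. The loss is bounded, so $\hat N=1/\hat c$ has risk at most $C\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{post}]
Write $\varepsilon=\varepsilon_n$ and fix $L>1$. Constants $C_L$ may depend on $L$. We use Theorem~2.1 of \citet{vz}, with $m$ in place of the sample size, and the sets constructed in its proof. Since $\phi(\varepsilon)\le m\varepsilon^2$, it states that
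\[
\Pi(\|f-f_0\|_\infty<2\varepsilon)\ge e^{-m\varepsilon^2},
\]
and that for large $n$ there is a set
\[
\mathcal F\subset\{f_1+f_2:\ \|f_1\|_{\mathbb H}\le C_L\sqrt m\,\varepsilon,\ \|f_2\|_\infty\le\varepsilon\}
\]
with $\Pi(\mathcal F^c)\le e^{-(L+2)m\varepsilon^2}$ that is covered by $e^{C_Lm\varepsilon^2}$ balls of radius $3\varepsilon$ in supremum norm.

\textit{The marginal likelihood.} If $\|f-f_0\|_\infty<2\varepsilon$, then $\|\log(c/c_0)\|_\infty\le2\varepsilon$, and Proposition~\ref{info} gives $\KL(P_{c_0}\|P_c)\le C_0m\varepsilon^2$. The positive part of $\log\{P_{c_0}(\mathcal D)/P_c(\mathcal D)\}$ has mean at most $\KL(P_{c_0}\|P_c)+1$. Restrict the prior to this ball, and apply Jensen's inequality and then Markov's inequality. For large $n$ this gives
\begin{equation}\label{evid}
P_{c_0}\Big(\int\frac{P_c(\mathcal D)}{P_{c_0}(\mathcal D)}\,\Pi(dc)<e^{-(L+1)m\varepsilon^2}\Big)\le\frac{C_0+1}L .
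\end{equation}

\textit{The test.} By Cauchy--Schwarz, $\omega(f_1)\le\ell\|f_1'\|_2$, and $\ell\le Cm^{-1/2}$. So $\omega(f)\le C_L\varepsilon$ on $\mathcal F$. The same holds for $f_0$, which is within $\varepsilon$ of a function with squared $\mathbb H$-norm at most $2m\varepsilon^2$. The link in \eqref{prior} is Lipschitz, so the corresponding rate functions satisfy the same bounds.

Let $\mathcal A$ be the set of rates $c$ with $f\in\mathcal F$ and $\|c-c_0\|_2>M_n\varepsilon$. Cover it by $e^{C_Lm\varepsilon^2}$ balls in supremum norm with centers in $\mathcal A$ and radius $\eta=C_L\varepsilon$. For large $n$, Proposition~\ref{tests}, with $c_-=\min c_0$, applies to $c_0$ and each center. Let $\Psi=0$ if $\mathcal E$ occurs and $c_0$ defeats every center, and let $\Psi=1$ otherwise. Then
\[
\E_{c_0}\Psi\le e^{-\delta n^{1/8}}+e^{(C_L-\delta M_n^2)m\varepsilon^2}\to0,\qquad
\sup_{c\in\mathcal A}\E_c(1-\Psi)\le e^{-\delta M_n^2m\varepsilon^2}.
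\]

\textit{Conclusion.} Combining these bounds with \eqref{evid} and Fubini's theorem,
\[
\E_{c_0}\Pi\big(\|c-c_0\|_2>M_n\varepsilon\mid\mathcal D\big)\le\E_{c_0}\Psi+\frac{C_0+1}L+e^{(L+1)m\varepsilon^2}\Big(e^{-(L+2)m\varepsilon^2}+e^{-\delta M_n^2m\varepsilon^2}\Big).
\]
The constant $C_0$ does not depend on $L$. Letting $n\to\infty$ and then $L\to\infty$ completes the proof.
\end{proof}

\end{document}
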